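\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cy}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The Nitsche problem for $n$-harmonic mappings]{The Nitsche problem for $n$-harmonic mappings:\\ failure of the radial bound\\ and a dimension-free inequality}
\author{Claude}
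\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J92; Secondary 30C65, 31B05, 58E20}
\keywords{Nitsche conjecture, $n$-harmonic mappings, conformal modulus}

\begin{abstract}
A harmonic homeomorphism between two annuli exists if and only if a radial one does. This is the Nitsche conjecture, now a theorem in every dimension. We show that its conformally invariant counterpart, for $n$-harmonic mappings in $\R^n$, is false for every $n\ge3$ and every domain annulus. In fact it is false for $p$-harmonic mappings whenever $p>2$, even in the plane. In its place we prove that the planar Nitsche bound holds in all dimensions up to an absolute constant: an $n$-harmonic homeomorphism of $A(1,R)$ onto $A(1,R_*)$ can exist only if $R_*-1\ge c\,\big(\frac12(R+\frac1R)-1\big)$. This is sharp, up to factors independent of $n$, both as $R\to1$ and as $R\to\infty$. For thin annuli the radial mappings overestimate the least width of the target by a factor of order $n$.
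\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview}

A conformal mapping between the annuli
\[
\A=A(1,R)=\{x\in\R^n\colon 1<\abs{x}<R\}\quad\text{and}\quad \A^*=A(1,R_*)
\]
exists only when their moduli $\Mod\A=\log R$ and $\Mod\A^*=\log R_*$ agree. Harmonic homeomorphisms can increase the modulus at will, but they cannot decrease it too much. In 1962 Nitsche~\cite{Ni} conjectured that in the plane the exact condition is
\begin{equation}\label{nitsche}
R_*\ge\frac12\Big(R+\frac1R\Big).
\end{equation}
Weaker estimates were found by Lyzzaik~\cite{Ly}, Weitsman~\cite{We} and Kalaj~\cite{Ka1}. Iwaniec, Kovalev and Onninen proved~\eqref{nitsche}, first for $\log R\le3/2$ in~\cite{IKO1} and then in general~\cite{IKO2}. Recently Deng, Li, Liu and Ma~\cite{DLLM} showed that the exact condition in $\R^n$ is $nR_*\ge(n-1)R+R^{1-n}$. Thus in every dimension a harmonic homeomorphism exists precisely when there is a radial one, that is, one of the form $H(\abs x)\,x/\abs x$.

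For $n\ge3$ the Laplace equation is no longer conformally invariant. In geometric function theory its role is taken over by the case $p=n$ of the $p$-harmonic system
\begin{equation}\label{pharm}
\Div\big(\abs{Dh}^{p-2}Dh\big)=0,\qquad h\in W^{1,p}_{\rm loc},
\end{equation}
where $\abs{Dh}$ is the Hilbert--Schmidt norm. Let $N_{n,p}(R)$ be the infimum of all $R_*$ for which there is a $p$-harmonic homeomorphism of $\A$ onto $\A^*$. Let $N^\rad_{n,p}(R)$ be the same infimum over radial mappings. We omit the index $p$ when $p=n$.

Iwaniec and Onninen~\cite{IO} proved that, for $R_*\le R$, the energy $\int_\A\abs{Dh}^n$ attains its minimum among homeomorphisms onto $\A^*$ if and only if $R_*\ge N_n^\rad(R)$. They call this condition the lower Nitsche bound. See~\cite{AIM} for $n=2$ and \cite{Ka2,KO} for other energies. These results concern minimizers, whereas Nitsche's conjecture concerns all injective solutions of the equation. Its $n$-harmonic form is the following.

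\begin{question}\label{question}
Is the lower Nitsche bound necessary for the existence of an $n$-harmonic homeomorphism? In other words, is $N_n(R)=N_n^\rad(R)$? If not, how thin can the target be?
\end{question}

\subsection{The radial bound}
The answer to the first part is negative for every $n\ge3$ and every $R$. More is true.

\begin{theorem}\label{thfail}
Let $n\ge2$, $p>2$ and $R>1$. Then
\[
N_{n,p}(R)<N_{n,p}^\rad(R).
\]
More precisely, there is $\delta>0$ such that for every $R_*>N^\rad_{n,p}(R)-\delta$ there exists a $p$-harmonic diffeomorphism of $\overline{\A}$ onto $\overline{\A^*}$.
\end{theorem}

So the theorems of~\cite{IKO2} and~\cite{DLLM} do not survive any increase of the exponent. For $n\ge3$ there are also pairs of annuli with $R_*<R$ that admit an $n$-harmonic diffeomorphism but no homeomorphism of least energy.

\subsection{The dimension-free Nitsche bound}
What does survive is the planar inequality~\eqref{nitsche}, up to a constant that does not depend on the dimension.

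\begin{theorem}\label{thfree}
There is an absolute constant $c>0$ with the following property. If $n\ge3$ and there is an $n$-harmonic homeomorphism of $A(1,R)$ onto $A(1,R_*)$, then
\begin{equation}\label{free}
R_*-1\ge c\,\Big[\frac12\Big(R+\frac1R\Big)-1\Big].
\end{equation}
\end{theorem}

In particular, an $n$-harmonic homeomorphism decreases the modulus by at most an absolute additive constant. For small moduli we have an explicit estimate, in which the domain need not be round.

\begin{theorem}\label{thring}
Let $n\ge3$, and let $h$ be an $n$-harmonic homeomorphism of a domain $\Omega\subset\R^n$ onto $A(1,R_*)$. Then
\begin{equation}\label{ring}
\frac{R_*^2-1}{2}\ge\gamma_n(\Mod\Omega)^2,\qquad
\gamma_n=\Big(\frac{n-1}{n}\Big)^2\Big(\frac{2n-2}{n-2}\Big)^{1-2/n}.
\end{equation}
\end{theorem}

Here $\gamma_n>0.7$, and $\gamma_n\to2$ as $n\to\infty$. Since $\sinh^21<1.4$, it follows that~\eqref{nitsche} itself holds in every dimension when $R\le e$.

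\subsection{Sharpness}
The identity mapping shows that~\eqref{free} has the right order as $R\to\infty$. As $R\to1$, the radial mappings give
\begin{equation}\label{radthin}
N_n^\rad(R)=1+\frac{n-1}{2}\log^2R+O(\log^3R),
\end{equation}
which suggests that a factor of order $n$ has been lost in~\eqref{free} and~\eqref{ring}. The next theorem shows that it has not.

\begin{theorem}\label{ththin}
Let $n\ge8$ and $\beta_n=2.66+\frac{1.26}{n-2}$. For all $R$ sufficiently close to $1$, depending on $n$, there is an $n$-harmonic diffeomorphism of $\overline\A$ onto $\overline{\A^*}$ with
\[
\frac{R_*^2-1}{2}=\beta_n\log^2R .
\]
\end{theorem}

Using~\eqref{radthin} for $n\le7$, we conclude that for every $n\ge3$
\[
0.7<\gamma_n\le\liminf_{R\to1}\frac{N_n(R)-1}{\log^2R}\le\limsup_{R\to1}\frac{N_n(R)-1}{\log^2R}\le3 .
\]
For large $n$ both limits lie between $2-o(1)$ and $2.66+o(1)$. We do not determine the exact value of $N_n(R)$. Nor do we decide whether~\eqref{free} is sharp uniformly in $n$ and $R$ together.

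All four theorems rest on the equation
\begin{equation}\label{ueq}
\Div\big(\abs{Dh}^{p-2}Du\big)=\abs{Dh}^p,\qquad u=\tfrac12(\abs h^2-1),
\end{equation}
which follows from~\eqref{pharm}. When $p>2$, tangential oscillations of $h$ raise the conductivity $\abs{Dh}^{p-2}$, so that a given flux requires a smaller increase of $u$. Weak oscillations near the outer boundary prove Theorem~\ref{thfail}, and strong ones throughout the annulus prove Theorem~\ref{ththin}. The flux inequality of Section~\ref{secflux} limits the possible gain. It replaces the Fourier series and Poisson kernels of the linear theory.

Two earlier works are close in spirit to Theorem~\ref{thfail}. Wolff~\cite{Wo} used oscillating boundary data to shift the mean value of a scalar $p$-harmonic function. Kalaj~\cite{Ka3} showed that the radial bound for harmonic mappings into the hyperbolic plane fails in general, although there it holds for sufficiently thin targets.

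\section{Background}\label{secback}

Let $\Sp$ be the unit sphere of $\R^n$, let $\omega$ be its area, and put $T=\log R$. The substitution $x=e^t\xi$ identifies $\overline\A$ with the cylinder $\Cy=[0,T]\times\Sp$. We write $\nabla$ for differentiation in the product metric and $D$ for Euclidean differentiation, so that $\abs{\nabla h}=\abs x\abs{Dh}$. Equation~\eqref{pharm} becomes
\begin{equation}\label{cyl}
\Div\big(e^{\mu t}\abs{\nabla h}^{p-2}\nabla h\big)=0
\end{equation}
with $\mu=n-p$. The substitution $x=Re^{-t}\xi$ gives~\eqref{cyl} with $\mu=p-n$.

For a homeomorphism onto $\A^*$, the function $\abs h$ tends to $1$ at one end of the domain and to $R_*$ at the other. We always choose the substitution for which $\abs h\to1$ as $t\to0$. When $p=n$ the two equations coincide, so we may then assume that $x=e^t\xi$. The modulus of a domain $\Omega$ homeomorphic to $\A^*$ is defined by
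\begin{equation}\label{mod}
(\Mod\Omega)^{1-n}=\inf\frac1\omega\int_\Omega\abs{D\phi}^n,
\end{equation}
where $\phi\colon\Omega\to[0,1]$ is smooth, equals $0$ near one end and equals $1$ near the other.

By Uhlenbeck's theorem~\cite{Uh}, solutions of~\eqref{pharm} with $p\ge2$ have locally H\"older continuous first derivatives. They are therefore smooth where $Dh\ne0$. The function $W(F)=\abs F^p/p$ satisfies
\begin{align}
W''(F)[X,X]&=\abs F^{p-2}\abs X^2+(p-2)\abs F^{p-4}\ip FX^2,\label{W2}\\
\frac{W'''(F)[X,X,Y]}{(p-2)\abs F^{p-4}}&=\abs X^2\ip FY+2\ip FX\ip XY+(p-4)\frac{\ip FX^2\ip FY}{\abs F^2}.\label{W3}
\end{align}

Finally, consider a system $\Div(\mathbf A\nabla k)=F$ on $\Cy$, where $\mathbf A$ is a symmetric positive definite form of class $C^{1,1/2}$. Its Dirichlet problem is uniquely solvable. The $C^{2,1/2}$ and $W^{2,q}$ estimates hold for it, both globally and locally up to the boundary~\cite{ADN}.

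\section{The radial mappings}

Let $p\ge2$. The mapping $H(t)\xi$ solves~\eqref{cyl} if and only if
\begin{equation}\label{radode}
(e^{\mu t}\sigma H')'=(n-1)e^{\mu t}\sigma H,\qquad \sigma=\big(H'^2+(n-1)H^2\big)^{(p-2)/2}.
\end{equation}
For a radial homeomorphism the quantity $e^{\mu t}\sigma H'$ is nonnegative and increasing. Hence $H$ is the solution $H_c$ with $H_c(0)=1$ and $H_c'(0)=c$, for some $c\ge0$.

\begin{lemma}\label{lemrad}
Each $H_c$ exists on $[0,\infty)$, and $H_c'>0$ for $t>0$. The function $c\mapsto H_c(T)$ increases continuously from $H_0(T)$ to $\infty$.
\end{lemma}

\begin{proof}
Positivity of $H'_c$ is clear from~\eqref{radode}. The quantity $Y=H^{p-1}+\sigma H'$ is comparable to $(H+H')^{p-1}$ and satisfies $Y'\le CY$, so there is no blow-up. By homogeneity $H'/H$ solves a first order equation, and so it increases with $c$. Lastly, $\sigma H_c'\ge e^{-\abs\mu T}c^{p-1}$ on $[0,T]$. If $H_c(T)$ stayed bounded as $c\to\infty$, this would force $H_c'\to\infty$ uniformly, which is absurd.
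\end{proof}

Thus $N^\rad_{n,p}(R)$ is the smaller of the two numbers $H_0(T)$ that correspond to $\mu=\pm(n-p)$. Since $H_0''(0)=n-1$, we obtain~\eqref{radthin}.

In the next two sections $p>2$, and $\mu$ has the sign that gives the smaller number. We write
\[
H=H_0,\qquad h_\circ(t,\xi)=H(t)\xi,\qquad \rho=H(T)=N^\rad_{n,p}(R).
\]
The Jacobian of $h_\circ$ vanishes at $t=0$, but $\nabla h_\circ$ vanishes nowhere. Hence the linear theory of Section~\ref{secback} applies to the linearized operator
\[
\LL v=\Div\big(e^{\mu t}W''(\nabla h_\circ)\nabla v\big).
\]

\section{Second variation of the initial speed}

For a tangent vector field $g$ on $\Sp$ consider~\eqref{cyl} with the boundary values
\begin{equation}\label{bv}
h(0,\xi)=\xi,\qquad h(T,\xi)=R_*\frac{\xi+g(\xi)}{\abs{\xi+g(\xi)}}.
\end{equation}
Suppose that $R_*$ is close to $\rho$ and $g$ is small in $C^{2,1/2}$. The implicit function theorem gives a unique solution close to $h_\circ$ in $C^{2,1/2}(\Cy)$, and this solution depends smoothly on $(R_*,g)$. For $R_*=\rho$ we call the function
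\[
\Lambda(g)=\xi\cdot\partial_th(0,\xi)\in C(\Sp)
\]
the \emph{initial speed}. It is a pointwise version of the quantity so named in~\cite{IKO1}.

\begin{lemma}\label{lemreduce}
Theorem~\ref{thfail} holds if there are arbitrarily small fields $g$ such that $\Lambda(g)>0$ everywhere on $\Sp$.
\end{lemma}

\begin{proof}
Fix such a small $g$, and then take $R_*$ close to $\rho$. The Jacobian $J$ of $h$ on $\Cy$ is $C^1$-close to $H'H^{n-1}$. The latter function is positive for $t>0$ and has positive derivative at $t=0$. Moreover, $J(0,\xi)=\xi\cdot\partial_th(0,\xi)>0$. Hence $J>0$ on all of $\Cy$.

The boundary mappings~\eqref{bv} are diffeomorphisms onto the two spheres. By degree theory every point of $\A^*$ has exactly one preimage, and points outside $\overline{\A^*}$ have none. Since $h$ is open in the interior, no interior point is mapped to $\partial\A^*$. Thus $h$ is a diffeomorphism. Larger values of $R_*$ are covered by Lemma~\ref{lemrad}.
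\end{proof}

Taylor's formula gives
\begin{equation}\label{taylor}
\Lambda(g)=Lg+Q(g,g)+O\big(\norm g^3_{C^{2,1/2}}\big),
\end{equation}
with $L$ linear and $Q$ symmetric bilinear. We identify them by differentiating \eqref{cyl} and~\eqref{bv}. First, $Lg=\xi\cdot\partial_tv(0,\xi)$, where $v=v_g$ solves
\[
\LL v=0,\qquad v(0,\cdot)=0,\qquad v(T,\cdot)=\rho g.
\]
Second, $Q(g,\tilde g)=\xi\cdot\partial_tk(0,\xi)$, where
\begin{equation}\label{keq}
\begin{gathered}
\LL k=-\Div G,\qquad G=\tfrac12e^{\mu t}W'''(\nabla h_\circ)[\nabla v_g,\nabla v_{\tilde g},\,\cdot\,],\\
k(0,\cdot)=0,\qquad k(T,\xi)=-\tfrac12\rho\,(g\cdot\tilde g)\,\xi .
\end{gathered}
\end{equation}

\begin{proposition}\label{propQ}
Let $g_j$ be smooth tangent fields such that the mappings $v_j=v_{g_j}$ satisfy $\norm{\nabla v_j}_{L^2}=1$ and $\norm{v_j}_{L^2}\to0$. Then:
\begin{enumerate}[(i)]
\item $g_j\to0$ in $L^2(\Sp)$, and $Lg_j\to0$ in $C^N(\Sp)$ for every $N$;
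\item $Q(g_j,g_j)$ is bounded in $C^1(\Sp)$, and $Q(g,g_j)\to0$ uniformly for each smooth $g$;
\item there is a constant $c>0$ such that
\begin{equation}\label{meanQ}
\int_\Sp Q(g_j,g_j)=c\int_\Cy W'''(\nabla h_\circ)[\nabla v_j,\nabla v_j,\xi\otimes dt]+o(1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\rho^2\norm{g_j}_{L^2}^2\le2\norm{v_j}_{L^2}\norm{\nabla v_j}_{L^2}\to0$. Local elliptic estimates show that $v_j\to0$ with all derivatives on $[0,T']\times\Sp$, for each $T'<T$. This proves~(i). It also shows that $\abs{\nabla v_j}^2$ concentrates at $t=T$, and therefore $\nabla v_j\to0$ in $L^1$.

For bounded $F$, the solution of $\LL z=F$ with zero boundary values satisfies $\norm z_{C^1}\le C\norm F_{L^\infty}$, by the $W^{2,q}$ estimate with $q>n$. Pairing $z$ with~\eqref{keq}, we obtain
\[
\norm k_{L^1}\le C\big(\norm G_{L^1}+\norm{k(T,\cdot)}_{L^1}\big).
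\]
The local Schauder estimate near $t=0$ now yields
\[
\norm{Q(g,\tilde g)}_{C^1}\le C\big(\norm G_{L^1}+\norm{g\cdot\tilde g}_{L^1}+\norm G_{C^{2}([0,T/2]\times\Sp)}\big),
\]
and (ii) follows.

For (iii), let $z$ solve $\LL z=0$ with $z(0,\xi)=\xi$ and $z(T,\xi)=0$. By uniqueness and orthogonal invariance $z=Z(t)\xi$, where $Z$ solves a linear second order equation. If $Z$ vanished at some $t_0<T$, uniqueness for the Dirichlet problem on $[t_0,T]\times\Sp$ would give $Z\equiv0$. Hence $Z>0$ on $[0,T)$ and $Z'(T)<0$.

Multiply~\eqref{keq}, with $g=\tilde g=g_j$, by $z$ and integrate by parts. At $t=0$ we have $H'=0$ and $\ip{\nabla h_\circ}{\nabla v_j}=0$. By~\eqref{W3}, $G$ therefore contributes no boundary term, and we find
\[
(n-1)^{\frac{p-2}2}\int_\Sp Q(g_j,g_j)=-\int_\Cy e^{\mu t}W''(\nabla h_\circ)[\nabla k,\nabla z]-\int_\Cy\ip G{\nabla z}.
\]
Since $\LL z=0$, the first integral on the right reduces to a boundary term at $t=T$, which is $O(\norm{g_j}^2_{L^2})$. In the second integral $G$ is bounded in $L^1$ and concentrates at $t=T$, where $\nabla z=Z'(T)\,\xi\otimes dt$. This gives~\eqref{meanQ}.
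\end{proof}

\section{Proof of Theorem~\ref{thfail}}

\subsection{The case $n\ge3$}
Put $\zeta=e_1+ie_2$ and
\[
g_j(\xi)=c_j\operatorname{Re}\big[(\zeta\cdot\xi)^je_3-(\zeta\cdot\xi)^{j-1}\xi_3\,\zeta\big],\qquad c_j>0 .
\]
This field is tangent to $\Sp$ and divergence free. Its Cartesian components are spherical harmonics of degree $j$. With $\sigma=\abs{\nabla h_\circ}^{p-2}$, let $f_j$ solve
\[
(e^{\mu t}\sigma f_j')'=j(j+n-2)e^{\mu t}\sigma f_j,\qquad f_j(0)=0,\quad f_j(T)=\rho .
\]
The mapping $v_j=f_j(t)g_j(\xi)$ satisfies
\[
\ip{\nabla h_\circ}{\nabla v_j}=H'f_j'\,\xi\cdot g_j+Hf_j\Div g_j=0 .
\]
By~\eqref{W2} it follows that $\LL v_j=\Div(e^{\mu t}\sigma\nabla v_j)=0$. Thus $v_j=v_{g_j}$ and $Lg_j=0$.

Choose $c_j$ so that $\norm{\nabla v_j}_{L^2}=1$. Then $\norm{v_j}_{L^2}\le1/j$, and Proposition~\ref{propQ} applies. By~\eqref{W3}, the integrand on the right of~\eqref{meanQ} equals
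\[
(p-2)\abs{\nabla h_\circ}^{p-4}H'\abs{\nabla v_j}^2 .
\]
Its integral has a positive limit, because $p>2$ and $H'(T)>0$. After passing to a subsequence, $Q(g_j,g_j)$ converges uniformly to a function $q$ with positive mean.

The average of $q\circ O$ over the orthogonal group is a positive constant. Approximating this average by a finite sum, we find orthogonal matrices $O_i$ and real numbers $a_i$ with
\[
\sum_{i=1}^N a_i^2\,q\circ O_i>0\quad\text{on }\Sp .
\]
Write $g^O(\xi)=O^{-1}g(O\xi)$, so that $\Lambda(g^O)=\Lambda(g)\circ O$. For any fixed smooth $g$, Proposition~\ref{propQ}(ii) gives the uniform convergence
\[
Q(g+ag_j^O,g+ag_j^O)\longrightarrow Q(g,g)+a^2q\circ O .
\]
We can therefore choose $j_1,\dots,j_N$ successively so that $g=\sum a_ig_{j_i}^{O_i}$ satisfies $Q(g,g)>0$ on $\Sp$. Since $Lg=0$, formula~\eqref{taylor} gives $\Lambda(\varepsilon g)>0$ for all small $\varepsilon>0$. Lemma~\ref{lemreduce} completes the proof. \qed

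\subsection{The case $n=2$}
A circle carries no oscillating divergence-free fields, so the sign in~\eqref{meanQ} requires a computation.

\begin{lemma}\label{lemhalf}
For $\lambda>0$ put $F_\lambda=\operatorname{diag}(\rho,\lambda)$. Let $\mathcal E(\lambda)$ be the minimum of
\[
\int_{-\infty}^0\int_0^{2\pi}W''(F_\lambda)[DV,DV]\,dy\,d\tau
\]
over all $V(y,\tau)=(f_1(\tau)\cos y,f_2(\tau)\sin y)$ with $f_1,f_2\in W^{1,2}(-\infty,0)$, $f_1(0)=1$ and $f_2(0)=0$. Then $\mathcal E'(\lambda)>0$.
\end{lemma}

\begin{proof}
Put $m=p-2$, $A=\sqrt m\,\rho/\abs{F_\lambda}$ and $B=\sqrt m\,\lambda/\abs{F_\lambda}$, so that $A^2+B^2=m$. The integrand is
\[
\abs{F_\lambda}^m\big(\abs{DV}^2+(A\,\partial_yV_1+B\,\partial_\tau V_2)^2\big).
\]
The Euler--Lagrange system has the solutions
\[
e^\tau(B\cos y,A\sin y),\qquad e^{\nu\tau}(A\cos y,B\nu\sin y),\qquad\text{where }\nu=\sqrt{\frac{1+A^2}{1+B^2}} .
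\]
If $A\ne B$, the minimizer is their combination with coefficients $-B\nu/(A^2-B^2\nu)$ and $A/(A^2-B^2\nu)$. Integration by parts gives $\mathcal E=\pi\abs{F_\lambda}^mf_1'(0)$, and
\[
f_1'(0)=\frac{\nu(A^2-B^2)}{A^2-B^2\nu}=1+b,\qquad b=\frac{A^2}{1+s},\quad s=\sqrt{(1+A^2)(1+B^2)} .
\]
By continuity, $\mathcal E=\pi\abs{F_\lambda}^m(1+b)$ also when $A=B$.

Let $s_0=\sqrt{1+m}>1$. Then $s\ge s_0$ and $b\le s_0-1$. Consequently
\begin{align*}
m+\frac{d\log\mathcal E}{d\log A}&=\frac{2b+b^2(A^2-B^2)/s}{1+b}\le\frac{2b+mb^2/s_0}{1+b}\\
&\le m\Big[\frac{2}{s_0(s_0+1)}+\Big(1-\frac1{s_0}\Big)^2\Big]<m .
\end{align*}
In the last step the two terms in brackets are less than $1/s_0$ and $1-1/s_0$, respectively. Since $dA/d\lambda<0$, the lemma follows.
\end{proof}

Write $\xi=e^{i\theta}$ and take $g_j=c_j\cos(j\theta)\,i\xi$, normalized by $\norm{\nabla v_j}_{L^2}=1$. By symmetry $v_j$ is a combination of $\cos(j\theta)\,i\xi$ and $\sin(j\theta)\,\xi$, with coefficients depending on $t$. Hence $\norm{v_j}_{L^2}\le1/(j-1)$, and Proposition~\ref{propQ} applies.

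Express $v_j/(\rho c_j)$ in the frame $(i\xi,\xi)$ and in the variables $y=j\theta$, $\tau=j(t-T)$. Extend it by zero to $\tau<-jT$. It minimizes a quadratic form that is bounded and coercive in $W^{1,2}$, uniformly in $j$. The coefficients of these forms converge, boundedly and locally uniformly, to a constant multiple of those in Lemma~\ref{lemhalf} with $\lambda=H'(T)$. Hence the minimizers converge weakly to the minimizer $V$ of that lemma. Testing with their difference from a cut-off of $V$ shows that the convergence is strong. The integral on the right of~\eqref{meanQ} therefore tends to a positive multiple of
\[
\iint W'''(F_\lambda)[DV,DV,e_2\otimes e_2]=\mathcal E'(\lambda)>0 .
\]

The functions $Q(g_j,g_j)$ are bounded in $C^1$ and have period $2\pi/j$. It follows that $Q(g_j,g_j)\ge c>0$ everywhere for large $j$. Next, $Lg_j$ is a multiple of $\sin j\theta$ and is bounded in $C^{11}$, so $\abs{Lg_j}\le Cj^{-11}$. Finally, $\norm{g_j}_{C^{2,1/2}}\le Cj^3$. By~\eqref{taylor},
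\[
\Lambda(j^{-10}g_j)\ge cj^{-20}-Cj^{-21}>0
\]
for large $j$, and Lemma~\ref{lemreduce} applies. \qed

\section{A flux inequality}\label{secflux}

From now on $p=n\ge3$. The following inequality is of Caccioppoli type. It is essential for us that its constant has order $n$; testing~\eqref{ueq} with powers of a cut-off function leads to order $n^2$.

\begin{proposition}\label{propflux}
Let $h$ be an $n$-harmonic homeomorphism of $\Omega$ onto $A(1,R_*)$. Let $v\colon\Omega\to[0,1]$ be locally Lipschitz and equal to $1$ where $\abs h$ is close to $R_*$. Then
\begin{equation}\label{flux}
\Big(\int_{\{v=0\}}\abs{Dh}^n\Big)^{2/n}\le\Big(\frac{n-2}2\Big)^{1-2/n}\,\frac{R_*^2-1}{2}\,\Big(\int_\Omega\abs{Dv}^n\Big)^{2/n}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varepsilon=(R_*^2-1)/2$, $\sigma=\abs{Dh}^{n-2}$ and $V=\sigma Du$, with $u$ as in~\eqref{ueq}. Then $0<u<\varepsilon$, the field $V$ is continuous, and $\Div V=\abs{Dh}^n$ weakly. Take $\delta>0$ so small that $v=1$ where $u\ge\varepsilon-2\delta$. We work in the relatively compact open set $U=\{\delta<u<\varepsilon-\delta\}$, and write
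\[
f=\abs{Dh}^n\mathbf 1_{\{v=0\}},\qquad F=\int_Uf .
\]

The idea is to follow the part $\theta V$ of the flux that originates in $\{v=0\}$. We construct it by vanishing viscosity. For $\nu>0$ let $\theta\in W_0^{1,2}(U)$ solve
\begin{equation}\label{theta}
\int_U(\nu D\theta-\theta V)\cdot D\zeta=\int_Uf\zeta\qquad\text{for all }\zeta\in W^{1,2}_0(U).
\end{equation}
Since $-\int\theta V\cdot D\theta=\frac12\int\theta^2\abs{Dh}^n\ge0$, the Lax--Milgram theorem provides a solution. The equation reads
\[
-\nu\Delta\theta+V\cdot D\theta+\abs{Dh}^n\theta=f ,
\]
so $0\le\theta\le1$ by the weak maximum principle. The choice $\zeta=\theta$ shows that $\nu\norm{D\theta}_{L^2}\le\sqrt{\nu F}$. We now use three more test functions.

First take $\zeta=b(\theta)$, where $b$ is Lipschitz and nondecreasing with $b(0)=0$. This gives
\[
\int_UB(\theta)\abs{Dh}^n\le\int_Ufb(\theta),\qquad B(s)=sb(s)-\int_0^sb .
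\]
By approximation we may take $b(s)=s^{q-1}$ with $q=n/(n-2)$, for which $B(s)=\frac2ns^q$. The function $s^{q-1}-\frac2ns^q$ increases on $[0,1]$. Hence
\begin{equation}\label{test1}
\int_{U\cap\{v>0\}}\theta^q\abs{Dh}^n\le\frac n2\int_Uf\Big(\theta^{q-1}-\frac2n\theta^q\Big)\le\frac{n-2}2F .
\end{equation}

Next take $\zeta=(\varepsilon-u)\min(\theta/\eta,1)$ with $\eta>0$. The terms in which the second factor is differentiated contribute at least $-C\int_{\{0<\theta<\eta\}}\abs{D\theta}$, which tends to zero with $\eta$. Therefore
\begin{equation}\label{test2}
\int_U\theta\sigma\abs{Du}^2\le\varepsilon F+O(\sqrt\nu).
\end{equation}

Finally take $\zeta=(1-v)\chi(u)$, where $\chi$ is smooth and nondecreasing, $0\le\chi\le1$, and $\chi$ vanishes near $(-\infty,\delta]$. Since $V\cdot Du\ge0$, the term containing $\chi'$ may be discarded, and
\begin{equation}\label{test3}
\int_Uf\chi(u)\le\int_U\theta\sigma\abs{Du}\abs{Dv}+O(\sqrt\nu).
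\end{equation}

Note that $Dv=0$ almost everywhere on $\{v=0\}$, and $\sigma^q=\abs{Dh}^n$. H\"older's inequality thus bounds the square of the integral on the right of~\eqref{test3} by
\[
\Big(\int_U\theta\sigma\abs{Du}^2\Big)\Big(\int_{U\cap\{v>0\}}\theta^q\abs{Dh}^n\Big)^{1-2/n}\norm{Dv}_{L^n}^2 .
\]
Insert~\eqref{test1} and~\eqref{test2}. Let $\nu\to0$, and then let $\chi$ increase to $1$ on $(\delta,\infty)$. We arrive at
\[
F^2\le\varepsilon F\Big(\frac{n-2}2F\Big)^{1-2/n}\norm{Dv}_{L^n}^2 .
\]
Letting $\delta\to0$ gives~\eqref{flux}.
\end{proof}

\section{Proof of Theorem~\ref{thring}}

Let $\phi$ be admissible in~\eqref{mod}, with $\phi=0$ where $\abs h$ is close to $1$. Put $a=1/n$ and
\[
E_0=\frac1\omega\int_{\{\phi<a\}}\abs{D\phi}^n,\quad E_1=\frac1\omega\int_{\{\phi>a\}}\abs{D\phi}^n,\quad F=\frac1\omega\int_{\{\phi\le a\}}\abs{Dh}^n .
\]

We bound $F$ from below by means of one of the free Lagrangians of~\cite{IO}. Let $\alpha$ be the pullback of the area form of $\Sp$ under $h/\abs h$. This form is weakly closed, and $\abs\alpha\le(n-1)^{-(n-1)/2}\abs{Dh}^{n-1}$ because $\abs h>1$. The integral $\int_\Omega d\min(\phi,a)\wedge\alpha$ does not change if $\min(\phi,a)$ is replaced by a smooth function of $\abs h$ with the same values near the two ends. By a change of variables it therefore equals $\pm a\omega$. H\"older's inequality gives
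\[
a\le(n-1)^{-(n-1)/2}E_0^{1/n}F^{(n-1)/n}.
\]

On the other hand, Proposition~\ref{propflux} with $v=(\phi-a)_+/(1-a)$ gives
\[
F^{2/n}\le K(1-a)^{-2}E_1^{2/n},\qquad K=\Big(\frac{n-2}2\Big)^{1-2/n}\frac{R_*^2-1}2 .
\]
We eliminate $F$ and use the inequality $E_0E_1^{n-1}\le a(1-a)^{n-1}(E_0+E_1)^n$. The result is
\[
K\ge(n-1)\,a^{2/n}(1-a)^{2-2/n}(E_0+E_1)^{-2/(n-1)} .
\]
Taking the supremum over $\phi$ yields~\eqref{ring}. \qed

\section{The energy density is a subsolution}

To treat wide annuli we need a gradient estimate that is independent of the dimension. Let $h$ be $n$-harmonic. On the set where $Dh\ne0$, put $\varphi=\log\abs{Dh}$ and
\[
\mathbf a_{ij}=\delta_{ij}+(n-2)\frac{h_i\cdot h_j}{\abs{Dh}^2},
\]
where subscripts on functions denote partial derivatives. Then
\[
I\le\mathbf a\le(n-1)I,\qquad\tr\mathbf a=2n-2 .
\]
Differentiate the equation $\Delta h+(n-2)\varphi_jh_j=0$ with respect to $x_i$, multiply by $h_i$, and sum over $i$. This gives
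\begin{equation}\label{nondiv}
\mathbf a_{ij}\varphi_{ij}+n\abs{D\varphi}^2=\frac{\abs{D^2h}^2}{\abs{Dh}^2}\ge0 .
\end{equation}
The same operations applied to~\eqref{pharm} give Uhlenbeck's inequality~\cite{Uh}
\begin{equation}\label{divform}
\frac1n\Div\big(\mathbf a\,D\abs{Dh}^n\big)=\abs{Dh}^{n-2}\abs{D^2h}^2+(n-2)\abs{Dh}^n\abs{D\varphi}^2\ge0 .
\end{equation}

The next lemma follows the Alexandrov--Bakelman--Pucci proof of the local maximum principle \cite[Theorem~9.20]{GT}. The point is that only the trace of $\mathbf a$ enters.

\begin{lemma}\label{lemabp}
If $h$ is $n$-harmonic in a neighborhood of $\overline{B(x_0,r)}$, then
\[
r\abs{Dh(x_0)}\le225\Big(\frac1\omega\int_{B(x_0,r)}\abs{Dh}^n\Big)^{1/n}.
\]
\end{lemma}

\begin{proof}
We may assume that the ball is the unit ball $B$. Put $\eta=1-\abs x^2$, $\Psi=\eta^2\abs{Dh}$ and $M=\max_{\overline B}\Psi$. We may assume that $M>0$.

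For $\abs y<M/4$, let $x$ maximize $\Psi(x)-y\cdot x$ on $\overline B$. Then $\Psi(x)>M/2$. Thus $x$ is an interior point near which $\Psi$ is smooth, $D\Psi(x)=y$, and $D^2\Psi(x)\le0$. At such a point $\abs{D\log\Psi}\le1/2$, and hence $\abs{D\varphi}\le9/(2\eta)$. Also $-D^2\log\eta\le4\eta^{-2}I$. By~\eqref{nondiv},
\[
-\Delta\Psi\le-\mathbf a_{ij}\Psi_{ij}\le\Psi\big(n\abs{D\varphi}^2+8\eta^{-2}\tr\mathbf a\big)\le37n\abs{Dh}.
\]
Therefore $\abs{\det D^2\Psi}\le(37\abs{Dh})^n$ at all these points. Their image under $D\Psi$ is the ball of radius $M/4$, so the area formula gives
\[
\frac\omega n\Big(\frac M4\Big)^n\le37^n\int_B\abs{Dh}^n .
\]
It remains to note that $\abs{Dh(0)}\le M$ and $n^{1/n}<3/2$.
\end{proof}

\section{Proof of Theorem~\ref{thfree}}

When $R$ is bounded by an absolute constant, \eqref{free} follows from Theorem~\ref{thring}. It is therefore enough to prove that $R_*\ge cR$ with an absolute $c>0$.

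In this section $C$ denotes absolute constants, and $L$ is a large absolute constant to be fixed at the end. Suppose, to the contrary, that
\begin{equation}\label{contra}
R_*\le e^{-10L}R .
\end{equation}
In particular $T>10L$. Put $\Sp_t=\{\abs x=e^t\}$ and
\[
\mathfrak e(t)=\frac1\omega\int_\Sp\abs{\nabla h(t,\xi)}^n\,d\xi,\qquad E(t)=\int_0^t\mathfrak e,\qquad A=E(3)^{1/n}.
\]
We shall show that $E$ grows at most linearly up to $t=L$, and that this is incompatible with $h$ having nonzero degree.

\subsection{Preliminary estimates}
The mapping $h/\abs h$ has degree $\pm1$ on each $\Sp_t$, and $\abs h>1$. Hence $\mathfrak e(t)\ge(n-1)^{n/2}$ and $A\ge\sqrt{n-1}$. Proposition~\ref{propflux} with $v=\min\{1,2(t-T+1)_+\}$ gives
\begin{equation}\label{top}
E(T-1)^{1/n}\le\sqrt n\,R_*\le2AR_* .
\end{equation}

For each $x\in\Sp_t$ there is $x'\in\Sp_t$ such that $h(x')$ is a negative multiple of $h(x)$. Then $\abs{h(x)}\le\abs{h(x)-h(x')}$. Applying Lemma~\ref{lemabp} to the balls $B(x,\abs x/2)$, we obtain
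\begin{equation}\label{sup}
\max_{\Sp_t}\abs h\le\pi\max_{\Sp_t}\abs{\nabla h}\le CE(t+1)^{1/n},\qquad1\le t\le T-2 .
\end{equation}

Now multiply~\eqref{ueq} by $\chi(u)$, where $\chi$ is nondecreasing and vanishes near $0$, and integrate over $1<\abs x<e^t$. The term containing $\chi'$ has a favorable sign. Letting $\chi$ increase to $1$, we find that
\begin{equation}\label{grow}
E(t)\le\max_{\Sp_t}\abs h\cdot\mathfrak e(t)^{1-1/n}\le CE(t+1)^{1/n}\,\mathfrak e(t)^{1-1/n},\qquad 1\le t\le T-2 .
\end{equation}

\subsection{Decay of the gradient}
Let $M>0$ be the maximum of $\abs{Dh}$ on $\Sp_{T-2}$. By~\eqref{contra}, \eqref{top} and~\eqref{sup}, we have $M\le CAe^{-10L}$. Define
\[
w=(\abs{Dh}^n-M^n)_+\quad\text{for }t\le T-2,\qquad w=0\quad\text{for }t>T-2,
\]
and put $\eta=\min\{1,(t-1)_+\}$. The function $\eta^2w$ is Lipschitz and has compact support in the set where $Dh\ne0$. Testing~\eqref{divform} with it gives
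\[
\int\abs{D(\eta w)}^2\le\int\mathbf aD(\eta w)\cdot D(\eta w)\le(n-1)\int w^2\abs{D\eta}^2\le\omega(CA)^{2n}.
\]
In the last step we used~\eqref{sup} for $1\le t\le2$.

Integrate $Dw$ along rays and apply the Cauchy--Schwarz inequality. It follows that the mean of $w^2$ over $\Sp_t$ is at most $e^{(2-n)t}(CA)^{2n}$ for $t\ge2$. Consequently
\[
\mathfrak e(t)\le(Me^t)^n+(CA)^ne^{(1+n/2)t},\qquad2\le t\le T-2 .
\]
Since $1+n/2\le5n/6$, we conclude that
\begin{equation}\label{decay}
E(t)^{1/n}\le CAe^{5t/6},\qquad2\le t\le7L+1 .
\end{equation}

\subsection{Comparison with a mapping of the ball}
Put $b=7L$. Let $k$ minimize the $n$-energy in the ball $\abs x<e^b$ among mappings that agree with $h$ on $\Sp_b$. The mapping $(t-b+1)_+h$ is a competitor. Hence~\eqref{sup} and~\eqref{decay} give
\[
\Big(\frac1\omega\int\abs{Dk}^n\Big)^{1/n}\le CE(b+1)^{1/n}\le CAe^{5b/6}.
\]
By Lemma~\ref{lemabp}, $\abs{Dk}\le CAe^{-b/6}$ for $\abs x\le e^{b-1}$. If $L$ is large, this implies
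\begin{equation}\label{ksmall}
\abs{\nabla k}\le\tfrac12Ae^{t-L}\qquad\text{for }t\le L .
\end{equation}

Choose $t_0\in[1,2]$ with $\mathfrak e(t_0)\le A^n$, and set
\[
I=\frac1\omega\int_{t_0}^b\!\int_\Sp P(\nabla h,\nabla k),\qquad P(X,Y)=\big\langle\abs X^{n-2}X-\abs Y^{n-2}Y,\,X-Y\big\rangle .
\]
We use the elementary inequalities
\[
P(X,Y)\ge2^{2-n}\abs{X-Y}^n,\qquad P(X,Y)\ge(\abs X^{n-1}-\abs Y^{n-1})(\abs X-\abs Y).
\]
The second of them implies $\abs X^n\le4P(X,Y)+(2\abs Y)^n$.

Both $h$ and $k$ are $n$-harmonic, and they agree on $\Sp_b$. Hence $I$ equals a boundary integral over $\Sp_{t_0}$. We estimate it by H\"older's inequality and~\eqref{ksmall}, and then integrate $\partial_t(h-k)$ from $t_0$ to $b$:
\[
I\le2A^{n-1}\Big(\frac1\omega\int_\Sp\abs{h-k}^n(t_0,\xi)\,d\xi\Big)^{1/n}\le4A^{n-1}b^{1-1/n}I^{1/n}.
\]
Thus $I\le8bA^n$. Using~\eqref{ksmall} once more, we obtain
\begin{equation}\label{linear}
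E(L)\le E(t_0)+4I+A^n\le226LA^n .
\end{equation}

For $3\le t\le L-1$ it follows that $E(t+1)\le226L\,E(t)$. Substitution into~\eqref{grow} yields
\[
E(t)\le CL^{1/(n-1)}\mathfrak e(t)\le C\sqrt L\,E'(t).
\]
Integrating this and comparing with~\eqref{linear}, we find that
\[
226L\ge\frac{E(L-1)}{E(3)}\ge\exp\frac{L-4}{C\sqrt L}.
\]
This is false for a sufficiently large absolute $L$. Hence~\eqref{contra} is impossible, and the theorem follows. \qed

\section{Circular shear waves}\label{secwave}

A thin annulus, once magnified, looks like a flat slab $0\le s\le1$. We shall shear the slab by a vector of length $\alpha(s)$ that rotates at a constant rate $\kappa$ as one moves along the slab. The energy density then depends on $s$ alone, as it does for Carroll's circularly polarized waves in nonlinear elasticity~\cite{Ca}. The $n$-harmonic system reduces to
\begin{equation}\label{wave}
(\sigma\alpha')'=\kappa^2\sigma\alpha,\qquad\sigma=w^{(n-2)/2},\quad w=1+\alpha'^2+\kappa^2\alpha^2 .
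\end{equation}

Let $n\ge8$ and $\kappa=\frac32\sqrt{n-1}$. Direct substitution shows that
\[
\alpha_1(s)=\kappa^{-1}\sinh\tau,\qquad\tau=0.15+1.5s,
\]
solves~\eqref{wave}, with $w=\frac n{n-1}\cosh^2\tau$. For $0\le\lambda\le1$ let $\alpha_\lambda$ be the solution with initial data $\lambda\alpha_1(0)$ and $\lambda\alpha_1'(0)$. Let $\sigma_\lambda$ and $w_\lambda$ be the corresponding functions in~\eqref{wave}, and define
\[
J_\lambda=\int_0^1\frac1{\sigma_\lambda(s)}\int_0^s\sigma_\lambda w_\lambda\,dr\,ds .
\]

\begin{lemma}\label{lemwave}
The function $\alpha_\lambda(s)$ is defined and smooth for $(\lambda,s)\in[0,1]^2$. Moreover, $J_\lambda\le0.7$ for all $\lambda$, and $(n-1)J_1<\beta_n$.
\end{lemma}

\begin{proof}
Equation~\eqref{wave} has the first integral $\sigma\big(1+\kappa^2\alpha^2-(n-1)\alpha'^2\big)$. For $\alpha=\alpha_\lambda$ its value is $\sigma(0)(1-\lambda^2)\ge0$. Hence $\abs{(\operatorname{arsinh}\kappa\alpha)'}\le3/2$. This gives existence on $[0,1]$ and the bound $\alpha\le\alpha_1$. By~\eqref{wave}, both $\alpha$ and $\alpha'$ stay nonnegative, and
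\[
w'\big(1+(n-2)\alpha'^2/w\big)=4\kappa^2\alpha\alpha'\ge0 .
\]
So $\sigma$ is nondecreasing.

Since $\sigma w=\sigma+(\sigma\alpha\alpha')'$, we have
\begin{equation}\label{Jest}
J_\lambda\le\int_0^1\!\!\int_0^s\frac{\sigma(r)}{\sigma(s)}\,dr\,ds+\frac{\alpha(1)^2}2,
\qquad\frac{\alpha(1)^2}{2}\le\frac{\sinh^2(1.65)}{4.5(n-1)}<\frac{1.4}{n-1}.
\end{equation}
The double integral is at most $1/2$, and therefore $J_\lambda\le0.7$.

For $\lambda=1$ we use the convexity of $\log\cosh$, which gives
\[
\int_\tau^\infty\Big(\frac{\cosh\tau}{\cosh\tau'}\Big)^{n-2}d\tau'\le\frac{\coth\tau}{n-2}.
\]
The double integral in~\eqref{Jest} is then at most
\[
\frac{1}{2.25\,(n-2)}\log\frac{\sinh1.65}{\sinh0.15}<\frac{1.26}{n-2}.
\]
Hence $(n-1)J_1<1.4+1.26\,\frac{n-1}{n-2}=\beta_n$.
\end{proof}

\section{Proof of Theorem~\ref{ththin}}

In this section $n\ge8$ is fixed, and constants may depend on $n$ but not on $T$.

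\subsection{Placing the wave on the sphere}
The wave needs a phase function and two vector fields, and these cannot in general be defined on the whole sphere. We therefore switch the wave off near a sphere of dimension at most $3$. There we reduce the energy density by contracting the normal directions.

Write $n=4l+d$ with $1\le d\le4$, and $\R^n=\mathbb H^l\times\R^d$, where $\mathbb H$ denotes the quaternions. Points of $\Sp$ have the form
\[
\xi=(y\sin\theta,\,z\cos\theta),\qquad y\in\mathbb H^l,\quad z\in\R^d,\quad\abs y=\abs z=1,\quad0\le\theta\le\pi/2 .
\]
For small $\delta>0$ choose a diffeomorphism $\chi$ of $[0,\pi/2]$ with $\chi(\theta)\le\theta$ and $0<\chi'\le1+\delta$. We require that $\chi(\theta)=\delta\theta$ near $0$ and $\chi(\theta)=\theta$ for $\theta\ge\delta$. Then
\[
\Theta(\xi)=(y\sin\chi(\theta),\,z\cos\chi(\theta))
\]
is a smooth diffeomorphism of $\Sp$. Its energy density is
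\[
m=\abs{d\Theta}^2=\chi'^2+(4l-1)\frac{\sin^2\chi}{\sin^2\theta}+(d-1)\frac{\cos^2\chi}{\cos^2\theta}.
\]
Thus $m\le n-1+O(\delta)$ everywhere, and $m\le3+n\delta^2$ on $\Sigma=\{\theta=0\}$.

Fix $\delta$ so small that $mJ_1<\beta_n$ on $\Sp$ and $m<3.5$ on $\Sigma$. Choose a smooth function $\lambda\colon\Sp\to[0,1]$ that vanishes near $\Sigma$ and equals $1$ wherever $m\ge3.5$. By Lemma~\ref{lemwave},
\begin{equation}\label{room}
m(\xi)J_{\lambda(\xi)}<\beta_n\qquad\text{for all }\xi\in\Sp .
\end{equation}
Define
\[
a(s,\xi)=\sqrt{m(\xi)}\,\alpha_{\lambda(\xi)}(s),\qquad w=m+a_s^2+\kappa^2a^2,\qquad\sigma=w^{(n-2)/2}.
\]
Then $(\sigma a_s)_s=\kappa^2\sigma a$. Let $U_0(s,\xi)$ solve
\[
\partial_s(\sigma\,\partial_sU_0)=w^{n/2},\qquad U_0(0,\xi)=0,\quad U_0(1,\xi)=\beta_n .
\]
The solution with zero Cauchy data at $s=0$ takes the value $mJ_\lambda$ at $s=1$. Hence~\eqref{room} implies
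\begin{equation}\label{U0}
\partial_sU_0>0\quad\text{on }[0,1]\times\Sp .
\end{equation}

Away from $\Sigma$, put
\[
\psi=\arccos\xi_n,\qquad v_1=(\mathbf iy,0),\qquad v_2=(\mathbf jy,0).
\]
These are smooth, and $\abs{d\psi}=1$. The vectors $v_1,v_2$ are orthonormal and tangent to $\Sp$ at both $\xi$ and $\Theta(\xi)$. They are annihilated by $d\psi$, and they are eigenvectors of $d\Theta$. They are also orthogonal to $d\Theta(\nabla\psi)$, which lies in $\R y\times\R^d$. Set
\[
\mathbf e=v_1\cos\frac{\kappa\psi}T+v_2\sin\frac{\kappa\psi}T,\qquad
\mathbf e^\perp=-v_1\sin\frac{\kappa\psi}T+v_2\cos\frac{\kappa\psi}T .
\]

\subsection{The exact solution}
Magnify the cylinder by the factor $1/T$. This produces the manifold $X_T=[0,1]\times\Sp$, with coordinate $s=t/T$ and with the metric of $\Sp$ multiplied by $T^{-2}$. From now on $\nabla$, $\Div$ and all H\"older norms refer to $X_T$.

\begin{lemma}\label{lemslab}
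Let $T\le1$, and let $\mathbf A$ be a symmetric form on $X_T$ with $\mathbf A\ge K^{-1}I$ and $\norm{\mathbf A}_{C^{1,1/2}}\le K$. If $\Div(\mathbf A\nabla k)=F$ and $k=0$ on $\partial X_T$, then
\[
\norm k_{C^{2,1/2}}\le C(n,K)\norm F_{C^{0,1/2}} .
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance, in the magnified sphere, from an arbitrary point. Put $\eta=e^{-\varepsilon r}$ and test the equation with $\eta^2k$. Since $\eta$ does not depend on $s$, we have $\int\eta^2\abs k^2\le\int\eta^2\abs{\partial_sk}^2$. For small $\varepsilon=\varepsilon(K)$ this gives
\[
\int\eta^2\abs k^2\le C\int\eta^2\abs F^2\le C\norm F_{L^\infty}^2 ,
\]
because balls in a sphere have at most Euclidean volume. The $L^2$ norm of $k$ on every unit ball is thus controlled. The local Schauder estimates, which are uniform in $T$, complete the proof.
\end{proof}

Consider the mapping
\[
f_0=\frac{\sqrt{1+2\beta_nT^2s}}{T}\;\frac{\Theta+Ta\mathbf e}{\sqrt{1+T^2a^2}}=\frac\Theta T+a\mathbf e+O(T).
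\]
Here and in the next three displays, $O(T)$ is meant in every $C^N(X_T)$. Differentiating a smooth function of $\xi$ along the magnified sphere produces a factor $T$. Hence
\begin{equation}\label{gradf}
\nabla f_0=d\Theta+a_s\,\mathbf e\otimes ds+\kappa a\,\mathbf e^\perp\otimes d\psi+O(T).
\end{equation}
In this formula the tangent spaces of the magnified sphere are identified isometrically with those of $\Sp$. The three main terms are mutually orthogonal, so
\[
\abs{\nabla f_0}^2=w+O(T).
\]
It follows that
\[
\Div\big(\abs{\nabla f_0}^{n-2}\nabla f_0\big)=\big((\sigma a_s)_s-\kappa^2\sigma a\big)\mathbf e+O(T)=O(T).
\]

Since $w\ge\min m>0$, Lemma~\ref{lemslab} applies to the linearization at $f_0$. The nonlinear remainder $\mathcal R$ involves only derivatives of the perturbation. For small $k$ and $\tilde k$ it satisfies
\[
\norm{\mathcal R(k)-\mathcal R(\tilde k)}_{C^{0,1/2}}\le C\big(\norm k_{C^{2,1/2}}+\norm{\tilde k}_{C^{2,1/2}}\big)\norm{k-\tilde k}_{C^{2,1/2}} .
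\]
For small $T$, the contraction principle therefore gives an $n$-harmonic mapping $f$ on $X_T$ with
\[
f=f_0\ \text{ on }\partial X_T,\qquad\norm{f-f_0}_{C^{2,1/2}}=O(T).
\]
By conformal invariance, $h=Tf$ is $n$-harmonic in $\A$. Moreover, $\abs h=1$ for $s=0$ and $\abs h^2=1+2\beta_nT^2=R_*^2$ for $s=1$.

\subsection{Injectivity}
The function $U=\frac12(\abs f^2-T^{-2})$ has the same boundary values as $U_0$. By~\eqref{ueq},
\[
\Div\big(\abs{\nabla f}^{n-2}\nabla(U-U_0)\big)=\abs{\nabla f}^n-\Div\big(\abs{\nabla f}^{n-2}\nabla U_0\big)=O(T)
\]
in $C^{0,1/2}$. Lemma~\ref{lemslab} now yields
\begin{equation}\label{gradU}
\nabla U=\partial_sU_0\,ds+O(T).
\end{equation}
In view of~\eqref{U0}, $\abs h$ is strictly increasing in $s$ when $T$ is small. Hence $h$ maps $\A$ into $\A^*$ and $\partial\A$ into $\partial\A^*$.

Suppose that $\nabla f$ annihilates a unit vector $Y=Y_0\partial_s+Y'$. Then $dU(Y)=0$, so $Y_0=O(T)$ by~\eqref{U0} and~\eqref{gradU}. From~\eqref{gradf} we obtain
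\[
d\Theta(Y')+\kappa a\,d\psi(Y')\,\mathbf e^\perp=O(T).
\]
As a linear map of $Y'$, the left side is the composition of $d\Theta$ with a shear. Indeed, $d\Theta^{-1}(\mathbf e^\perp)$ is a multiple of $\mathbf e^\perp$, and so it is annihilated by $d\psi$. This map therefore has an inverse bounded independently of $T$. Thus $Y'=O(T)$, which contradicts $\abs Y=1$ for small $T$.

We conclude that $h\colon\overline\A\to\overline{\A^*}$ is a local diffeomorphism that preserves the boundary. It is therefore a covering map. Since $\overline{\A^*}$ is simply connected, $h$ is a diffeomorphism. \qed

\end{document}
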